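\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A Three Family String in Four Dimensions and the Limit to
Bose--Fermi Degeneracy without Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A heterotic string in four dimensions is built from one $9\times9$ ternary
matrix. It is modular invariant and has no ghost, tachyon or gravitino.
The spectrum is $\alpha'M^2=4n/3$, $n=0,1,2,\dots$, and every level contains
bosons and fermions, in a ratio that tends to one exponentially fast. We prove
that equality cannot be reached: in any tachyon free heterotic string without
a gravitino, rational or not, the accumulated surpluses of bosons and of
fermions each exceed $\exp(2\pi\kappa\sqrt{\alpha'}M)$ at arbitrarily large
$M$, for every $\kappa<1$. The model has gauge group $E_6\times SU(3)^8$,
exactly three families and no neutral massless scalar except the dilaton and
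axion. Its massless scalars suffice to leave
$SU(3)\times SU(2)\times U(1)\times U(1)$ and six $SU(3)$ factors.
\end{abstract}
\maketitle

Soon after the heterotic string was found \cite{ghmr}, it was seen that the
tachyon can be removed without putting superpartners into the spectrum
\cite{so16}. Four dimensional versions followed from free fermions \cite{ff}
and from lattices \cite{lls}. Deo \cite{deo} later proposed a more economical
scheme, an open string with eleven Lorentz vectors of world sheet fermions. It
was to have no ghost or tachyon, a linear spectrum with bosons and fermions at
each level, no superpartners, three generations, and a symmetry that breaks to
$SU(3)\times SU(2)\times U(1)^2$. That model does not meet these aims. Its
tachyonic ground state has even G-parity and survives the projection, and all
its states are Lorentz tensors. Also, if $\chi^\mu,\chi'^\mu$ are orthogonal
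real combinations of the fermions that do not enter the supercurrent, then
the massless state $\chi^0_{-1/2}\chi'^1_{-1/2}|p\rangle$ obeys all the
constraints and has negative norm.

Parts of this programme have been realised in other ways. There are tachyon
free models close to the standard model \cite{smlike}. Baykara, Tarazi and
Vafa \cite{btv} found a four dimensional model whose only neutral scalars are
the dilaton and axion, but it has an anomalous $U(1)$ and its $SO(10)$ does
not have three families. Three family free fermion models with the geometric
moduli projected out are studied in \cite{faraggi}. As for the balance of
bosons and fermions, the known results concern cancellations on average
\cite{ks,dienes94,afl}. In the standard examples the net number at a single
level oscillates with the full Hagedorn growth. Type II strings can be exactly
degenerate without supersymmetry \cite{kks}. In the heterotic string an
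unphysical state, the proto-graviton, prevents the torus amplitude from
vanishing identically \cite{dienes90} (see also \cite{gn}). That state is not
level matched, so this argument leaves open whether the physical spectrum can
be degenerate.

In this letter we obtain two results. The first is a closed heterotic string
that meets the aims of \cite{deo} at tree level, the breaking being understood
group theoretically as it is there. In addition it has no mirror families, no
neutral moduli besides the dilaton and axion, no $U(1)$ factor to be
anomalous, and asymptotically equal numbers of bosons and fermions at each
single level. We know of no earlier model with this combination of properties.
The second is the sum rule (\ref{rule}), valid for every tachyon free
heterotic string in flat space with a compact unitary internal theory. It shows
that exact degeneracy requires a gravitino, and it gives the universal lower
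bound (\ref{bound}) on the mismatch.

We use the lattice construction and bosonic supercurrent of \cite{lls}, in
light cone form. Related uses of ternary codes are found in \cite{codes}.
Besides the four coordinates $X^\mu$, the left movers are 22 chiral bosons,
which we do not fermionise. The right movers are four fermions $\psi^\mu$ and
nine chiral bosons $\phi_i$. The supercurrent is
\begin{equation}
G=i\sqrt{2/\alpha'}\;\psi^\mu\partial X_\mu+\frac1{\sqrt3}\sum_{i=1}^9
\left(e^{i\sqrt3\phi_i}+e^{-i\sqrt3\phi_i}\right),
\end{equation}
with Klein factors that make different terms anticommute. The operator product
of the $i$th term of the sum with itself is $2/(3z^3)+2T_i/z$, where
$T_i=-\frac12(\partial\phi_i)^2$. Hence $G$ closes on the whole right moving
stress tensor. The central charges are
\begin{equation}
c_L=4+22=26,\qquad c_R=4+2+9=15,
\end{equation}
and are cancelled by the Faddeev--Popov ghosts. The internal fields have
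positive metric. The no-ghost theorem \cite{noghost} therefore identifies the
physical states of nonzero momentum with the level matched light cone states,
all of positive norm.

We bosonise the two transverse $\psi$'s and call their helicity $\lambda$. The
momentum of $\phi_i$ is $k_i/\sqrt3$. The ten numbers $(\lambda,k_i)$ are all
integers in the Neveu--Schwarz (NS) sector and all half odd integers in the
Ramond (R) sector, so that all terms of $G$ have the same periodicity. The GSO
projection is
\begin{equation}
\lambda-\sum_ik_i\quad\mbox{odd}. \label{gso}
\end{equation}
Each state has a class $u\in\mathbb F_3^9$, defined by $2k_i\equiv2u_i$ modulo
3. We write $\mathbb F_3=\{0,\pm1\}$, and $|u|$ is the number of nonzero
entries of $u$. The supercurrent preserves $u$ and reverses the GSO parity, as
it must.

The model is specified by the nine vectors
\begin{equation}
\begin{array}{c|ccccccccc}
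b_0&+&+&+&+&0&0&0&0&0\\
b_1&0&+&+&+&+&+&+&+&+\\
b_2&-&-&-&0&0&0&+&+&0\\
b_3&-&-&-&0&0&+&0&0&+\\
b_4&+&-&-&+&0&+&+&+&+\\
b_5&0&0&+&-&+&0&0&+&+\\
b_6&0&0&+&-&+&+&+&0&0\\
b_7&0&+&0&-&+&0&+&0&+\\
b_8&0&+&0&-&+&+&0&+&0
\end{array} \label{matrix}
\end{equation}
Modulo 3 they are mutually orthogonal, with $b_0^2=1$ and $b_j^2=-1$ for
$j=1,\dots,8$. They form a basis, and in $\mathbb F_3$
\begin{equation}
u=\sum_{a=0}^8y_ab_a,\qquad y_0=b_0\cdot u,\qquad y_j=-b_j\cdot u,\qquad
u\cdot u'=y_0y_0'-\sum_jy_jy_j'. \label{y}
\end{equation}
The left moving momentum $p$ lies in the weight lattice of
$E_6\times SU(3)^8$. For a state of class $u$ we require $p$ to have triality
$y_0$ under $E_6$ and $y_j$ under the $j$th $SU(3)$. The shortest vectors of
triality 1 are the weights of the ${\bf27}$, of norm $4/3$, and of the
${\bf3}$, of norm $2/3$. With $r=(\lambda,k/\sqrt3)$, the mass shell condition
is $\alpha'M^2/4=E_L=E_R\equiv E$, where
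\begin{equation}
E_L=\tfrac12p^2+N_L-1,\qquad E_R=\tfrac12r^2+N_R-\tfrac12 . \label{mass}
\end{equation}
Here $N_L$ and $N_R$ are the levels of 24 and of 12 bosonic oscillators.

We now check modular invariance. Put $e(x)=e^{2\pi ix}$ and $q=e(\tau)$. The
torus amplitude is
\begin{equation}
Z=\frac1{{\rm Im}\,\tau}\sum_uf_u\overline{g_u},\qquad
f_u=\frac1{\eta^{24}}\sum_pq^{p^2/2},\qquad
g_u=\frac1{\eta^{12}}\sum_r(-1)^{2\lambda}q^{r^2/2},
\end{equation}
the sums running over the allowed vectors of class $u$. Let $\Lambda$ be the
lattice of all $r$, in both sectors, with $\lambda-\sum k_i$ even. The allowed
vectors form $\Lambda+v$ with $v=(1,0)$, and $(-1)^{2\lambda}=e(v\cdot r)$.
With the form $k^2-\lambda^2$, the set $\Lambda$ is the even unimodular
lattice ${\rm II}_{9,1}$. So on $\Lambda$ the number
$3r\cdot r'=4\lambda\lambda'+(k\cdot k'-\lambda\lambda')$ is an integer, and
multiplying by 4 shows that it equals $u\cdot u'$ modulo 3. On $\Lambda+v$ the
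number $k^2-(\lambda-1)^2$ is even. Hence $3r^2-3$ is even, and it equals
$|u|$ modulo 3. Combining this with (\ref{y}) we find, modulo 1,
\begin{equation}
r\cdot r'\equiv p\cdot p'\equiv\tfrac13u\cdot u'\quad(r,r'\in\Lambda),
\qquad E_L\equiv E_R\equiv-\tfrac13|u|. \label{cong}
\end{equation}
The sublattice $u=0$ of $\Lambda$ has determinant $3^9$ and dual $\Lambda$.
The root lattice of $E_6\times SU(3)^8$ also has determinant $3^9$. Poisson
summation therefore gives, for both $h=f$ and $h=g$,
\begin{equation}
h_u(\tau+1)=e(-|u|/3)\,h_u(\tau),\qquad
h_u(-1/\tau)=\frac{3^{-9/2}}{-i\tau}\sum_{u'}e(u\cdot u'/3)\,h_{u'}(\tau).
\label{weil}
\end{equation}
The two vectors transform with weight $-1$ and the same unitary matrices, so
$Z$ is invariant.

By (\ref{gso}) and (\ref{mass}), the lowest levels in the class $u$ are
\begin{equation}
E_L=\frac{2y_0^2+\sum_jy_j^2}3-1,\qquad
E_R^{\rm R}=\frac{9-|u|}3,\qquad
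E_R^{\rm NS}=\begin{cases}(|u|-3)/6,&|u|\mbox{ odd},\\
|u|/6,&|u|\mbox{ even}.\end{cases} \label{low}
\end{equation}
A tachyon would need $|u|=1$. Every column of (\ref{matrix}) has at least three
nonzero entries in the rows $b_1,\dots,b_8$. Such a class thus has at least
three nonzero $y_j$, and $E_L\ge0$. There is no tachyon.

Equation (\ref{low}) also shows that there are bosons at
$E=0,\frac13,\frac23$, in the classes $0,b_2,b_0$, which have $|u|=0,5,4$.
There are fermions at the same levels in the classes $b_0+b_1,b_1,b_1+b_2$,
which have $|u|=9,8,7$. Raising $N_L$ and $N_R$ together raises $E$ by any
positive integer, and (\ref{cong}) allows no other levels. The spectrum is
therefore
\begin{equation}
\alpha'M^2=\tfrac43\,n,\qquad n=0,1,2,\dots,
\end{equation}
with both bosons and fermions at every $n$.

Let $n_B(E)$ and $n_F(E)$ be their numbers, and $\Delta(E)=n_B-n_F$. Then
$\Delta(E)$ is the sum over $u$ of the products of the coefficients of $q^E$
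in $f_u$ and $g_u$. The NS vacuum violates (\ref{gso}), so the lowest power in
any $g_u$ is $q^{-1/3}$ rather than $q^{-1/2}$. Put $\delta=1$ for $h=f$ and
$\delta=\frac13$ for $h=g$. By (\ref{weil}), $({\rm Im}\,\tau)^{-1/2}\|h\|$ is
modular invariant. In the fundamental domain it is
$O(e^{2\pi\delta\,{\rm Im}\,\tau})$, and a point of height $y\le1$ is mapped
there to a height at most $1/y$. Thus $\|h(x+iy)\|=O(e^{2\pi\delta/y})$.
Taking Fourier coefficients at $y=\sqrt{\delta/E}$ shows that they are
$O(e^{4\pi\sqrt{\delta E}})$, whence
\begin{equation}
\Delta(E)=O\big(e^{4\pi(1+1/\sqrt3)\sqrt E}\big). \label{upper}
\end{equation}
A set of $s$ bosonic oscillators has $\exp[(4\pi+o(1))\sqrt{sN/24}]$ states at
level $N$ \cite{hr}. The excitations of the three fermions found above then
give $n_F\ge\exp[4\pi(1+1/\sqrt2-o(1))\sqrt E]$ at every large level. Since
$4\pi\sqrt E=2\pi\sqrt{\alpha'}M$,
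\begin{equation}
\left|\frac{n_B}{n_F}-1\right|\le\exp\left[-2\pi\left(\frac1{\sqrt2}
-\frac1{\sqrt3}-o(1)\right)\sqrt{\alpha'}M\right]. \label{ratio}
\end{equation}
No average over levels is taken. The estimate rests on the absence of
$q^{-1/2}$, and we expect it to apply also to odd order orbifolds such as that
of \cite{btv}, although we have not seen it noted.

We next ask how far this cancellation can go in any model. Consider a
heterotic string in $D$ flat dimensions, $4\le D\le10$, and put $\nu=(D-2)/2$.
We assume only the usual conditions. The internal theory is unitary, with a
discrete spectrum and convergent traces. Under $\tau\to-1/\tau$ the light cone
NS trace goes into itself, and the R trace into a constant times the NS trace
weighted by world sheet fermion parity, both with the factor $|\tau|^{-2\nu}$.
The GSO projected amplitude $Z=({\rm Im}\,\tau)^{-\nu}F(\tau,\bar\tau)$ is
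modular invariant, where
\begin{equation}
F(\tau,\sigma)=\sum_{m,n}a_{m,n}\,e(m\tau-n\sigma),\qquad
m\ge-1,\quad n\ge-\tfrac12,\quad m-n\in\mathbb Z .
\end{equation}
The integer $a_{m,n}$ counts bosons minus fermions with $E_L=m$ and $E_R=n$,
so that $\Delta(E)=a_{E,E}$. The levels need not be rational. The function $F$
is holomorphic for ${\rm Im}\,\tau>0>{\rm Im}\,\sigma$. By continuation from
$\sigma=\bar\tau$,
\begin{equation}
F(\tau,\sigma)=[(c\tau+d)(c\sigma+d)]^\nu F(\gamma\tau,\gamma\sigma)
\label{mod}
\end{equation}
for every $\gamma\in SL(2,\mathbb Z)$ with lower row $(c,d)$. All powers are
on the principal branch.

We shall prove that, {\em if there is no physical tachyon, then for each fixed
$t\ge0$ and $\epsilon\to0^+$}
\begin{equation}
\sum_E\Delta(E)\,e^{-2\pi\epsilon(1+it)E}
=\epsilon^{D-1/2}\,e^{2\pi(1+it)/\epsilon}
\left[\frac{(it)^{(D-1)/2}}{\sqrt{2(1+it)}}\;a_{-1,t^2}+o(1)\right],
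\label{rule}
\end{equation}
where $a_{-1,t^2}=0$ unless $t^2$ is an integer. The physical spectrum thus
determines the net number of unphysical states built on the left moving vacuum
at each level $n\ge1$. For $t>0$ the levels are weighted with a phase, so this
sum differs from the supertrace of \cite{ks} and from the sector averages of
\cite{dienes94,afl}.

The proof uses the circle method \cite{hr}. Call the left side $S_t$, and let
$z=i\epsilon(1+it)$. Level matching gives
\begin{equation}
S_t=\int_{-1/2+i\epsilon/2}^{1/2+i\epsilon/2}F(\tau,\sigma)\,d\tau,
\qquad\sigma=\tau-z .
\end{equation}
On this path $\bar\sigma=\tau+t\epsilon$, and $|c\tau+d|$ and $|c\sigma+d|$
are both at least $|c|\epsilon/2$. It follows that the heights
$Y={\rm Im}\,\gamma\tau$ and $Y'=-{\rm Im}\,\gamma\sigma$ obey
\begin{equation}
K^{-1}\le Y'/Y\le K=(1+2t)^2,\qquad Y,Y'\le\frac2{c^2\epsilon}\quad(c\ne0).
\label{heights}
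\end{equation}
We compare $F$ with the finite sum
\begin{equation}
P=(\tau\sigma)^\nu\sum_{m+n\le2K(1+K)}a_{m,n}\,e(-m/\tau+n/\sigma).
\end{equation}
Where ${\rm Im}(-1/\tau)\ge\sqrt3/2$, we use (\ref{mod}) with
$\gamma\tau=-1/\tau$. Each term omitted from $P$ has
\begin{equation}
mY+nY'\ge(m+n+2)\frac YK-(1+K)Y\ge\frac{\sqrt3}{4K}(m+n),
\end{equation}
so that $F-P=O(1)$ by absolute convergence. On the rest of the path $P=O(1)$
by (\ref{heights}). There we choose $\gamma$ to bring $\tau$ into the
fundamental domain, so that $Y\ge\sqrt3/2$. For small $\epsilon$ this forces
$|c|\ge2$, because $d=0$ is the previous case and all other rows with
$|c|\le1$ give $Y\le2\epsilon$. The prefactor in (\ref{mod}) is bounded, and
$F=O(e^{2\pi Y+\pi Y'})=O(e^{3\pi/(2\epsilon)})$. Up to an error of this size,
$S_t$ is the sum of a fixed finite set of terms $a_{m,n}J_{m,n}$, where
\begin{equation}
J_{m,n}=\int(\tau\sigma)^\nu\,e(-m/\tau+n/\sigma)\,d\tau .
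\end{equation}

If $m$ and $n$ were both negative they would be equal, giving a physical
tachyon. So at least one is nonnegative. If $n<0\le m$, we lower the path to
${\rm Im}\,\tau=0$. The integrand is continuous up to this line, since
$|e(-m/\tau)|\le1$ and $\nu>0$. The vertical sides contribute $O(1)$, and
$J_{m,n}=O(e^{\pi/\epsilon})$. If $n\ge0$, we raise the path in the same way
to ${\rm Im}\,\tau=\epsilon$, where $\sigma$ is real. This gives
$J_{m,n}=O(1+e^{-2\pi m/\epsilon})$, which is negligible unless $m=-1$. In
that case we put $\tau=\epsilon(x+i)$ and obtain
\begin{equation}
J_{-1,n}=\epsilon^{2\nu+1}\int_{|x|\le1/(2\epsilon)}[(x+i)(x+t)]^\nu
\exp\left[\frac{2\pi i}\epsilon\left(\frac1{x+i}+\frac n{x+t}\right)\right]dx
+O(1).
\end{equation}
The exponential has modulus $\exp[2\pi/(\epsilon(1+x^2))]$, so the region
$|x|>1$ can be dropped. For $|x|\le1$ we set $x=\sqrt\epsilon\,\xi$. The
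integrand divided by $e^{2\pi/\epsilon}$ is then $O(e^{-\pi\xi^2})$. If $t=0$
it tends to zero pointwise because of the factor $x^\nu$, which proves
(\ref{rule}) in that case. If $t>0$, Taylor expansion and dominated
convergence give
\begin{equation}
\frac{J_{-1,n}}{\epsilon^{2\nu+3/2}e^{2\pi(1+in/t)/\epsilon}}
=(it)^\nu\int_{-\infty}^\infty
e^{2\pi i(1-n/t^2)\xi/\sqrt\epsilon-2\pi(1-in/t^3)\xi^2}d\xi+o(1).
\end{equation}
This Gaussian integral tends to zero unless $n=t^2$, when it equals
$\sqrt{it/(2+2it)}$. This completes the proof of (\ref{rule}).

It remains to show that without a gravitino some $a_{-1,n}$ with $n\ge1$ is
nonzero. We use the limit familiar from the light cone modular bootstrap
\cite{bosw}. Let $F_{\rm NS}$ and $F_{\rm R}$ be the unprojected traces, whose
coefficients are positive. For real $s$ and $0<y\le1$, their transformation
laws and $m\ge-1$ give
\begin{equation}
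|F(iy,s-i)|\le(F_{\rm NS}+F_{\rm R})(iy,-i)
\le C\,y^\nu F_{\rm NS}(i/y,-i)\le C'y^\nu e^{2\pi/y},
\end{equation}
with constants independent of $s$ and $y$. We apply (\ref{mod}) with
$\gamma\tau=-1/\tau$ to the left side and let $y\to0$. Only $m=-1$ survives,
and
\begin{equation}
|s-i|^\nu\,\Big|\sum_{n\ge0}a_{-1,n}\,e\big(n/(s-i)\big)\Big|\le C'
\qquad\mbox{for all real }s .
\end{equation}
If $a_{-1,n}$ vanished for all $n\ge1$, taking $s\to\infty$ would give
$a_{-1,0}=0$. But the proto-gravitons $\psi^i_{-1/2}|0\rangle$ contribute
$D-2$ to this coefficient \cite{dienes90}. They can be cancelled only by an R
state with $(m,n)=(-1,0)$, and the left moving oscillator $\alpha^i_{-1}$
turns such a state into a massless gravitino.

Suppose then that there is no tachyon and no massless gravitino, and choose
$t>0$ with $a_{-1,t^2}\ne0$. Let $\Delta_\pm=\max(\pm\Delta,0)$ be the
surpluses of bosons and of fermions, and let
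$\Sigma_\pm=\sum_E\Delta_\pm e^{-2\pi\epsilon E}$. We have
$\Sigma_++\Sigma_-\ge|S_t|$, while $\Sigma_+-\Sigma_-=S_0=o(|S_t|)$ by
(\ref{rule}). So each of $\Sigma_\pm$ exceeds a positive constant times
$\epsilon^{D-1/2}e^{2\pi/\epsilon}$ for small $\epsilon$. If
$\sum_{E\le X}\Delta_\pm$ were $O(e^{4\pi\kappa\sqrt X})$ with $0<\kappa<1$,
partial summation would give
$\Sigma_\pm\le e^{2\pi(\kappa^2+o(1))/\epsilon}$, a contradiction. Therefore,
{\em in every tachyon free heterotic string without a massless gravitino,}
\begin{equation}
\limsup_{X\to\infty}\frac1{4\pi\sqrt X}\log\sum_{E\le X}\Delta_\pm(E)\ge1
\qquad\mbox{for both signs}. \label{bound}
\end{equation}
In particular $\Delta$ changes sign infinitely often. A tachyon is always an
unpaired boson, since $E_R\ge0$ in the R sector. So {\em degeneracy at every
level implies a massless gravitino}, with no assumption about tachyons.

The conclusion fails for type II strings \cite{kks}. The bound also fails for
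heterotic strings in $D=2$, where $\nu=0$ and all massive levels can be
degenerate \cite{msds}. Heterotic orbifolds with $Z\equiv0$ were reported in
\cite{as} and called non-supersymmetric on the basis of an argument about
world sheet supercharges. If they satisfy the conditions above, they must
contain a massless gravitino.

We return to the model (\ref{matrix}) and its internal symmetry. By
(\ref{low}), massless states have $|u|=0$, 3 or 9. The class $u=0$ has
$\lambda=\pm1$. It gives the graviton, dilaton and axion, and the gauge bosons
of $E_6\times SU(3)^8$. The classes with $|u|=3$ give scalars. Those with
$|u|=9$ give fermions with $k=-u/2$, whose helicity is fixed by (\ref{gso}) to
be
\begin{equation}
2\lambda=\prod_iu_i .
\end{equation}
For $u\ne0$ and $3\,|\,|u|$, the condition $E_L=0$ requires $N_L=0$ and
$2y_0^2+\sum y_j^2=3$. The state is then either a ${\bf27}$ or
$\overline{\bf27}$ charged under one $SU(3)$, or an $E_6$ singlet charged
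under three. Thus there is no gravitino and no further neutral scalar. The
representation determines $u$, so no massless fermion has the gauge quantum
numbers of a massless boson.

The ${\bf27}$'s belong to $u=b_0\pm b_j$. From (\ref{matrix}),
\begin{equation}
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
|b_0+b_j|&9&3&3&6&6&6&6&6\\
|b_0-b_j|&6&6&6&6&6&6&6&6
\end{array}
\end{equation}
and the entries of $b_0+b_1$ have product $-1$. The complete massless matter
charged under $E_6$ is therefore
\begin{equation}
\mbox{left handed fermions: }({\bf27},{\bf3}_1),\qquad
\mbox{complex scalars: }\Phi_2=({\bf27},{\bf3}_2),\
\Phi_3=({\bf27},{\bf3}_3).
\end{equation}
There are exactly three families, forming a triplet of $SU(3)_1$. As a check,
the massless $E_6$ singlet fermions with $y_1=1$ have $u=b_1+b_2+b_3$,
$b_1-b_2+b_4$ and $b_1-b_3+b_4$. All three are right handed, and the cubic
anomaly of $SU(3)_1$ is $27-3\cdot9=0$.

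No adjoint scalar is needed to break $E_6$, because hypercharge can mix with
another factor, as in flipped $SU(5)$ \cite{barr}. Let $N,\nu^c,e^c$ be the
normalised $SU(3)\times SU(2)$ singlets in the ${\bf27}$, of hypercharge
$0,0,1$, and let $w_1,w_2,w_3$ be an orthonormal basis of a triplet. Consider
\begin{equation}
\langle\Phi_2\rangle\propto N\otimes w_1+2\nu^c\otimes w_2,\qquad
\langle\Phi_3\rangle\propto e^c\otimes w_1+(N+\nu^c)\otimes w_2 .
\label{vev}
\end{equation}
The $E_6$ part of an unbroken generator commutes with both matrices
$\langle\Phi\rangle\langle\Phi\rangle^\dagger$. Each has two distinct nonzero
eigenvalues, so the generator preserves the lines of $N$, $\nu^c$, $e^c$ and
$N+\nu^c$. The first three conditions reduce $E_6$ in turn to
$SO(10)\times U(1)$, $SU(5)\times U(1)^2$ and
$SU(3)\times SU(2)\times U(1)^3$. The fourth removes one $U(1)$. The action of
each remaining generator is compensated by a unique generator of
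$SU(3)_2\times SU(3)_3$. The unbroken algebra is that of
\begin{equation}
SU(3)\times SU(2)\times U(1)\times U(1)\times SU(3)_1\times SU(3)^5 .
\end{equation}
Hypercharge acquires the term ${\rm diag}(-1,0,1)$ in $SU(3)_3$. This does not
act on the families, and it gives the $E_6$ singlets integer charges in
opposite pairs. The chiral fermions under the standard model group are
precisely three families of quarks and leptons.

We have given a three family string in four dimensions whose bosons and
fermions become equal in number, level by level, without supersymmetry, and we
have shown that no heterotic string without a gravitino can make them exactly
equal. The least possible exponent in (\ref{bound}) lies between $1$ and the
value $1+1/\sqrt3$ of (\ref{upper}), and we have not determined it. All
statements refer to the tree level spectrum. We have not computed the one loop
vacuum energy or scalar masses, and we do not claim that (\ref{vev}) minimises
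the potential.

\end{document}
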